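\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The pluricomplex Poisson kernel without scaling]{A short construction of the pluricomplex Poisson kernel on convex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arosio, Bracci and Fiacchi constructed the pluricomplex Poisson kernel of a bounded convex domain of finite type and related it to horofunctions, to the Green function and to Demailly's pluriharmonic measure. We give a short self-contained proof of their theorem, under the same hypotheses. The main step shows that a holomorphic disc with finite normal derivative at a boundary point is asymptotic to the inner normal. It is proved by estimating the Kobayashi length of one explicit curve. The argument uses no scaling, no Gromov hyperbolicity and no Julia--Wolff--Carath\'eodory theorem in several variables.
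\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth planar domain the Poisson kernel is obtained by differentiating the Green function at the boundary. In the pluripotential theory of Bedford and Taylor \cite{BT} the Laplacian gives way to the Monge--Amp\`ere operator $(dd^c)^n$, where $d^c=i(\bar\partial-\partial)$. The same differentiation then becomes delicate, because the boundary regularity of the Green function is understood only for special domains.

\subsection{Green function and pluriharmonic measure}
Let $D\subset\C^n$ be a bounded convex domain with Kobayashi distance $k_D$, normalized so that $k_\D(0,\lambda)=\log\frac{1+|\lambda|}{1-|\lambda|}$ on the unit disc. A \emph{complex geodesic} is a holomorphic isometric embedding of $(\D,k_\D)$ in $(D,k_D)$. By Lempert's theorem \cite{Lem81,Lem82} (see also \cite[Chapter 11]{JP}), any two points of $D$ lie on a complex geodesic, and the pluricomplex Green function of $D$ is
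\begin{equation}\label{green}
G_w(z)=G_z(w)=\log\tanh\big(k_D(z,w)/2\big).
\end{equation}
In particular $G_w$ is plurisubharmonic and $(dd^cG_w)^n=0$ away from $w$. By sweeping the Monge--Amp\`ere mass of $G_z/2\pi$ to the boundary, Demailly \cite{Dem} obtained a probability measure $\mu_z$ on $\partial D$. This is the \emph{pluriharmonic measure}, which takes the place of harmonic measure.

\subsection{The Poisson kernel in several variables}
Given $\xi\in\partial D$, consider the problem
\begin{equation}\label{MA}
\begin{cases}
u\in\operatorname{Psh}(D)\cap L^\infty_{\rm loc}(D),\quad u<0,\\
(dd^cu)^n=0 \text{ on } D,\\
u(z)\to0 \text{ as } z\to\eta\in\partial D\setminus\{\xi\},\\
u(z)\approx-\|z-\xi\|^{-1} \text{ as } z\to\xi \text{ non-tangentially}.
\end{cases}
\end{equation}
On smooth strongly convex domains, Bracci, Patrizio and Trapani \cite{BP,BPT} used the complex geodesics ending at $\xi$ to build a distinguished solution, the \emph{pluricomplex Poisson kernel}. Huang and Wang \cite{HW} treated strongly linearly convex domains of class $C^3$, and Bracci, Saracco and Trapani \cite{BST} treated smooth strongly pseudoconvex domains. Poletsky \cite{Pol} studied such kernels as limits of normalized Green functions. Wang \cite{Wang} has recently shown that, even in the ball, \eqref{MA} does not determine its solution up to a constant factor. The properties listed in Theorem \ref{main} below are therefore needed to single out the kernel.

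\subsection{The finite type case}
Write $n_\xi$ for the outer unit normal at $\xi$ and $\delta(z)$ for the Euclidean distance from $z$ to $\partial D$. A complex geodesic $\varphi$ has \emph{endpoint} $\xi$ if $\varphi(t)\to\xi$ as $t\to1^-$. Our purpose is to give a new proof of the two main theorems of Arosio, Bracci and Fiacchi \cite{ABF}.

\begin{theorem}[{\cite[Theorem 1.1]{ABF}}]\label{main}
Let $L\geq2$, let $D\subset\C^n$ be a bounded convex domain with $C^L$ boundary of line type at most $L$, and let $\xi\in\partial D$. For each $z\in D$ there is a complex geodesic $\varphi$ with $\varphi(0)=z$ and endpoint $\xi$. The non-tangential limit
\[
\varphi'_N(1):=\angle\lim_{\lambda\to1}\langle\varphi'(\lambda),n_\xi\rangle
\]
exists, is positive, and depends only on $z$ and $\xi$. The function $\Omega_\xi(z):=-1/\varphi_N'(1)$ is a continuous solution of \eqref{MA}, and it has the following properties.
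\begin{enumerate}
\item It is the greatest element of the family $\mathscr F_\xi$ of Definition \ref{family}.
\item For $z,p\in D$, the horofunction $h_{\xi,p}(z):=\lim_{w\to\xi}[k_D(z,w)-k_D(w,p)]$ exists and equals $\log|\Omega_\xi(p)|-\log|\Omega_\xi(z)|$.
\item $\Omega_\xi(z)=-\frac{\partial G_z}{\partial n_\xi}(\xi)$.
\item $d\mu_z(\xi)=(2\pi)^{-n}|\Omega_\xi(z)|^n\,\omega_{\partial D}(\xi)$.
\end{enumerate}
\end{theorem}

Here $\omega_{\partial D}=\|dr\|^{-n}(dd^cr)^{n-1}\wedge d^cr|_{\partial D}$, where $r$ is any $C^2$ defining function of $D$.

\begin{theorem}[{\cite[Theorem 1.2]{ABF}}]\label{main2}
Under the same hypotheses, for every $z\in D$,
\[
\lim_{w\to\xi}\,[k_D(z,w)+\log\delta(w)]=-\log\frac{|\Omega_\xi(z)|}{2}.
\]
\end{theorem}

The proof in \cite{ABF} depends on three substantial earlier results.
\begin{itemize}
\item Complex geodesics with endpoint $\xi$ are strongly asymptotic to each other and to the inner normal. This is proved in \cite{AFGG,AF} by scaling $D$ to a polynomial model adapted to the multitype. (For exponential rates in strongly convex domains, see \cite{BCS}.)
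\item The space $(D,k_D)$ is Gromov hyperbolic \cite{Zim}. This controls the endpoints of geodesics and the closures of horospheres.
\item The Julia--Wolff--Carath\'eodory theorem holds on $D$ \cite{AF}. Applied to left inverses of geodesics, it gives the continuity of $\Omega_\xi$ in $\xi$, which is needed there for Theorem \ref{main2}.
\end{itemize}

We assume none of these. Harnack's inequality, applied to the supporting hyperplanes of $D$, determines to first order the distance from a holomorphic disc to $\partial D$. It follows that, once its linear normal part is removed, the disc stays within $o(s)$ of $\partial D$ at scale $s$. Pushing this modified disc inwards gives a curve from the inner normal to the original disc, and finite type makes this curve short (Theorem \ref{normal}). The same Harnack argument is stable under limits of discs. This lets us prove Theorem \ref{main2} first, with no prior knowledge of the dependence on $\xi$, and then read off Theorem \ref{main}.

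What we believe to be new is the proof of Theorem \ref{normal} and the way Lemma \ref{semi} is used to obtain Theorem \ref{main2}. The estimates of Section \ref{secaffine} are known in substance, and we include their short proofs. The comparison with an inner ball in Section \ref{seclimit} and the final deductions of (1), (3) and (4) follow \cite{ABF}. The local versions for unbounded domains in the later sections of \cite{ABF} are not considered here.

\section{Preliminaries}

From now on $D$ is as in Theorem \ref{main} and $k=k_D$. Let $\H=\{\zeta\in\C:\Re\zeta>0\}$, and set
\[
P_\xi(z):=\langle\xi-z,n_\xi\rangle,\qquad r(z):=\max_{\xi\in\partial D}\big(-\Re P_\xi(z)\big).
\]
By convexity $P_\xi(D)\subset\H$, and $r$ is the signed distance to $\partial D$. Thus $\delta=-r\leq\Re P_\xi$ on $D$, with equality at $z$ when $\xi$ is a boundary point nearest to $z$. The function $r$ is convex on $\C^n$. It is of class $C^L$ near $\partial D$ \cite{KP}, with gradient $n_\xi$ at $\xi$. The hypothesis on the line type means that, for $\xi\in\partial D$ and $v\neq0$, the Taylor polynomial of degree $L$ of $\C\ni\lambda\mapsto r(\xi+\lambda v)$ at $0$ is not zero. Non-tangential approach to $\xi$ means that $\|z-\xi\|/\delta(z)$ stays bounded.

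The distance $k$ is continuous, and it is bounded above by the length of curves in the Kobayashi--Royden metric $\kappa$. In our normalization,
\begin{equation}\label{kappa}
\kappa(z;v)\leq 2/R\quad\text{if } z+\lambda v\in D \text{ for all } |\lambda|<R.
\end{equation}

We parametrize discs by $\H$, through the involution $\mathscr C(\zeta)=\frac{1-\zeta}{1+\zeta}$, which exchanges $\H$ with $\D$ and $0$ with $1$. Recall that
\begin{equation}\label{kH}
\cosh k_\H(\zeta,\zeta')=1+\frac{|\zeta-\zeta'|^2}{2\Re\zeta\,\Re\zeta'}.
\end{equation}
Hence $k_\H(\zeta,\zeta')\geq|\log(\Re\zeta/\Re\zeta')|$, with equality on the real axis. By Lempert's theorem, for $z\neq w$ in $D$ there is a complex geodesic $f\colon\H\to D$ with $f(1)=z$ and $f(e^{-k(z,w)})=w$.

Harnack's inequality for a positive harmonic function $h$ on $\H$ gives
\begin{equation}\label{harnack}
\frac ts\leq\frac{h(t+iy)}{h(s+iy)}\leq\frac st,\qquad 0<t\leq s,\quad y\in\R.
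\end{equation}
If $f\colon\H\to D$ is holomorphic, then \eqref{harnack} holds for all the functions $\Re P_\xi\circ f$, and therefore also for their minimum $\delta\circ f$.

\begin{definition}[Normal derivative]
A holomorphic map $f\colon\H\to D$ has \emph{endpoint} $\xi\in\partial D$ if $f(t)\to\xi$ as $t\to0^+$. In this case we set
\[
a(f):=\lim_{t\to0^+}\frac{\Re P_\xi(f(t))}{t}=\sup_{t>0}\frac{\Re P_\xi(f(t))}{t}\in(0,+\infty].
\]
The limit exists and equals the supremum by \eqref{harnack}.
\end{definition}

We need two classical facts in one variable (see e.g.\ \cite[Chapter 1]{BCD}). By Lindel\"of's theorem, a bounded holomorphic map with endpoint $\xi$ has non-tangential limit $\xi$ at $0$. The Julia--Wolff--Carath\'eodory theorem, transferred by $\mathscr C$, says that if $F\colon\H\to\H$ is holomorphic, and $F(t)\to0$ and $\Re F(t)/t\to a<\infty$ as $t\to0^+$, then $F(\zeta)/\zeta$ and $F'(\zeta)$ have non-tangential limit $a$ at $0$. Hence, if $a(f)<\infty$,
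\begin{equation}\label{JWC}
\angle\lim_{\zeta\to0}\frac{P_\xi(f(\zeta))}{\zeta}=\angle\lim_{\zeta\to0}(P_\xi\circ f)'(\zeta)=a(f).
\end{equation}

\section{Consequences of convexity and finite type}\label{secaffine}

For $z,v\in\C^n$ let
\[
M(z,v):=\max_{|\lambda|\leq1}r(z+\lambda v)-r(z)=\max_{|\lambda|\leq1}|r(z+\lambda v)-r(z)|.
\]
The two expressions agree because $r(z)-r(z+\lambda v)\leq r(z-\lambda v)-r(z)$. Finite type enters the paper only through the next lemma. Estimates of this kind go back to \cite{BNW,McN}.

\begin{lemma}\label{type}
There are a neighborhood $U$ of $\partial D$ and constants $\rho,C>0$ such that, for $z\in U$ and $v\in\C^n$,
\begin{itemize}
\item[(a)] $\min\{\|v\|,\rho\}^L\leq C\,M(z,v)$;
\item[(b)] $M(z,Rv)\leq CR^LM(z,v)$ whenever $R\geq1$ and $R\|v\|\leq\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z$ near $\partial D$ and a unit vector $e$, let $T$ be the Taylor polynomial of degree $L$ of $\lambda\mapsto r(z+\lambda e)-r(z)$ at $0$, and put $m(s)=\max_{|\lambda|\leq s}|T(\lambda)|$. All norms on the polynomials of degree at most $L$ in $\lambda,\bar\lambda$ are equivalent, so
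\[
m(Rs)\leq C_0R^Lm(s),\qquad R\geq1,\ s>0,
\]
with $C_0$ depending only on $L$. By finite type and compactness, $m(1)\geq c>0$ for all $e$ and all $z$ in a small neighborhood $U$ of $\partial D$. Hence $m(s)\geq cs^L/C_0$ for $s\leq1$. The Taylor remainder is $o(s^L)$, uniformly in $z$ and $e$. So there is $\rho\in(0,1)$ such that $m(s)/2\leq M(z,se)\leq2m(s)$ for $s\leq\rho$. Both claims follow, since $M(z,se)$ is nondecreasing in $s$.
\end{proof}

The next lemma replaces a holomorphic disc by an affine one. It is a form of the usual lower bound for the Kobayashi metric of a convex set (cf.\ \cite{Gra}). For $s>0$ let $\Delta_s=\{\zeta:|\zeta-s|\leq s/2\}\subset\H$.

\begin{lemma}\label{affine}
If $g\colon\H\to\C^n$ is holomorphic and $r\circ g\leq c$ on $\Delta_s$, then
\[
M\big(g(s),\tfrac s4g'(s)\big)\leq c-r(g(s)).
\]
\end{lemma}

\begin{proof}
Expanding $g$ in a power series at $s$ gives
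\[
g(s)+\lambda\tfrac s4g'(s)=\int_0^{2\pi}g\big(s+\tfrac s2e^{i\theta}\big)\big(1+\Re(\lambda e^{-i\theta})\big)\frac{d\theta}{2\pi}.
\]
For $|\lambda|\leq1$ this is an average with respect to a probability measure, and $r$ is convex.
\end{proof}

The following inequality is our substitute for Gromov hyperbolicity. See \cite{NT,LPW} for this and sharper bounds. Integrating a bound on the derivative of a geodesic, as we do, is an idea found in Mercer \cite{Mer}.

\begin{proposition}\label{visible}
There is $C_1>0$ such that, for all $z,w\in D$,
\[
\|z-w\|^{2L}\leq C_1\,\delta(z)\,\delta(w)\,e^{k(z,w)}.
\]
\end{proposition}

\begin{proof}
Let $z\neq w$ and $t=e^{-k(z,w)}$, and take a complex geodesic $f$ with $f(1)=z$ and $f(t)=w$. Lemma \ref{affine} with $c=0$ shows that $v=\frac s4f'(s)$ satisfies $M(f(s),v)\leq\delta(f(s))$. In particular $f(s)+v\in\overline D$, so $\|v\|\leq\operatorname{diam}D$. It follows that
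\[
s\|f'(s)\|\leq C'\delta(f(s))^{1/L},
\]
with $C'$ depending only on $D$. Indeed, Lemma \ref{type}(a) applies if $f(s)\in U$, and $\delta$ has a positive lower bound on $D\setminus U$. Bounding $\delta(f(s))$ by \eqref{harnack}, we get
\[
\|z-w\|\leq C'\int_t^1\min\Big\{\frac{s\,\delta(w)}{t},\frac{\delta(z)}{s}\Big\}^{1/L}\frac{ds}{s}\leq2LC'\Big(\frac{\delta(z)\delta(w)}{t}\Big)^{1/(2L)},
\]
where the last step extends the integral to $(0,\infty)$.
\end{proof}

\section{Holomorphic discs are asymptotic to the normal}

In this section we prove the following result. For complex geodesics it is due to Arosio and Fiacchi \cite{AF}; see also \cite{AFGG}.

\begin{theorem}\label{normal}
Let $f\colon\H\to D$ be holomorphic, with endpoint $\xi$ and $a(f)<\infty$. Then
\[
\lim_{t\to0^+}k\big(f(t),\,\xi-a(f)\,t\,n_\xi\big)=0.
\]
\end{theorem}

We begin with a semicontinuity property of $a(f)$, which will be used again in the next section.

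\begin{lemma}\label{semi}
Let $f_j\colon\H\to D$ be holomorphic maps converging locally uniformly to a map $f\colon\H\to D$ with endpoint $\xi$. If $\zeta_j\to0$ in $\H$ and $f_j(\zeta_j)\to\xi$, then
\[
a(f)\leq\liminf_{j\to\infty}\frac{\delta(f_j(\zeta_j))}{\Re\zeta_j}.
\]
\end{lemma}

\begin{proof}
Let $\xi_j$ be a boundary point nearest to $f_j(\zeta_j)$, so that $\xi_j\to\xi$. Fix $s>0$. For large $j$, \eqref{harnack} gives
\[
\frac{\delta(f_j(\zeta_j))}{\Re\zeta_j}=\frac{\Re P_{\xi_j}(f_j(\zeta_j))}{\Re\zeta_j}\geq\frac{\Re P_{\xi_j}(f_j(s+i\Im\zeta_j))}{s}\longrightarrow\frac{\Re P_\xi(f(s))}{s}.
\]
Now take the supremum over $s$.
\end{proof}

Taking $f_j=f$ and recalling that $\delta\leq\Re P_\xi$, we see that every $f$ with endpoint $\xi$ satisfies
\begin{equation}\label{radial}
\lim_{t\to0^+}\frac{\delta(f(t))}{t}=a(f).
\end{equation}
If $a(f)<\infty$, the same argument, with Lindel\"of's theorem and \eqref{JWC}, gives
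\begin{equation}\label{angular}
\angle\lim_{\zeta\to0}\frac{\delta(f(\zeta))}{\Re\zeta}=a(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{normal}]
After a dilation of $\H$ we may assume $a(f)=1$. Set
\[
g(\zeta):=f(\zeta)+\zeta n_\xi.
\]
Since $r$ is $C^1$ near $\xi$ with gradient $n_\xi$ at $\xi$, \eqref{angular} yields
\begin{equation}\label{flat}
r(g(\zeta))=r(f(\zeta))+\Re\zeta+o(|\zeta|)=o(|\zeta|)
\end{equation}
as $\zeta\to0$ non-tangentially. The curve
\[
\sigma(s):=g(s)-tn_\xi,\qquad 0<s\leq t,
\]
runs from $\xi-tn_\xi$ to $f(t)$. We show that for small $t$ it lies in $D$ and has small Kobayashi length.

Let $C$ be as in Lemma \ref{type} and fix $0<\varepsilon<1/(4C+2)$. The following assertions hold for all $s\in(0,t]$ once $t$ is small enough. We have $g(s)\in U$ and, by \eqref{flat}, $|r\circ g|\leq\varepsilon^2s$ on $\Delta_s$. Put
\[
v:=\tfrac s4g'(s),\qquad R:=\Big(\frac{t}{\varepsilon s}\Big)^{1/L}\geq1.
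\]
By Lemma \ref{affine}, $M(g(s),v)\leq2\varepsilon^2s$. Lemma \ref{type}(a) then gives $\|v\|^L\leq2C\varepsilon^2s$, so that $\|Rv\|^L\leq2C\varepsilon t\leq\rho^L$. By Lemma \ref{type}(b), $M(g(s),Rv)\leq2C\varepsilon t$. Therefore
\[
r(g(s)+\lambda v)\leq\varepsilon^2s+2C\varepsilon t<t/2,\qquad|\lambda|\leq R.
\]
The points $g(s)+\lambda v$ tend to $\xi$ uniformly as $t\to0$, so translating them by $-tn_\xi$ lowers $r$ by at least $t/2$. Hence $\sigma(s)+\lambda v\in D$ for $|\lambda|\leq R$. Since $\sigma'(s)=4v/s$, \eqref{kappa} gives $\kappa(\sigma(s);\sigma'(s))\leq8/(sR)$, and thus
\[
k(\xi-tn_\xi,f(t))\leq8\int_0^t\Big(\frac{\varepsilon s}{t}\Big)^{1/L}\frac{ds}{s}=8L\,\varepsilon^{1/L}.
\]
As $\varepsilon$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{The boundary limit of the Kobayashi distance}\label{seclimit}

\begin{theorem}\label{limit}
For $z\in D$ and $\xi\in\partial D$, the limit
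\[
A_\xi(z):=\lim_{w\to\xi}\delta(w)\,e^{k(z,w)}
\]
exists in $(0,\infty)$. There is a complex geodesic $f\colon\H\to D$ with $f(1)=z$ and endpoint $\xi$, and every such geodesic satisfies $a(f)=A_\xi(z)$.
\end{theorem}

\begin{proof}
Write $Q(w)=\delta(w)e^{k(z,w)}$.

\smallskip\noindent\textbf{Upper bound.}
Since $\partial D$ is $C^2$, there is $\tau>0$ such that, for each $\eta\in\partial D$, the ball with center $\eta-\tau n_\eta$ and radius $\tau$ lies in $D$. Let $0<s\leq t\leq\tau$. Then $\delta(\eta-sn_\eta)=s$, and the slice of this ball by the complex normal line gives
\[
k(\eta-sn_\eta,\eta-tn_\eta)\leq\log\frac{t(2\tau-s)}{s(2\tau-t)}.
\]
By the triangle inequality, $Q(\eta-sn_\eta)\leq\frac{2\tau}{2\tau-t}Q(\eta-tn_\eta)$. Apply this with $s=\delta(w)$ and with $\eta$ nearest to $w$, and let $w\to\xi$. We obtain
\begin{equation}\label{upper}
\limsup_{w\to\xi}Q(w)\leq\frac{2\tau}{2\tau-t}\,Q(\xi-tn_\xi)<\infty,\qquad0<t\leq\tau.
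\end{equation}
Suppose that $f\colon\H\to D$ is holomorphic, with $f(1)=z$, endpoint $\xi$ and $a=a(f)<\infty$. By Theorem \ref{normal}, as $t\to0^+$,
\[
k(z,\xi-atn_\xi)\leq k(f(1),f(t))+o(1)\leq\log(1/t)+o(1).
\]
Hence $Q(\xi-atn_\xi)\leq a+o(1)$, and \eqref{upper} implies
\begin{equation}\label{upper2}
\limsup_{w\to\xi}Q(w)\leq a(f).
\end{equation}

\smallskip\noindent\textbf{Lower bound.}
Choose $w_j\to\xi$ with $Q(w_j)\to A:=\liminf_{w\to\xi}Q(w)$, which is finite by \eqref{upper}. Let $t_j=e^{-k(z,w_j)}$, and let $f_j$ be complex geodesics with $f_j(1)=z$ and $f_j(t_j)=w_j$. By \eqref{harnack}, $t_j\leq\delta(w_j)/\delta(z)\to0$. Passing to a subsequence, $f_j\to f$ locally uniformly. The subharmonic function $r\circ f\leq0$ is negative at $1$, so $f(\H)\subset D$. By continuity of $k$, the map $f$ is a complex geodesic.

For $s>t_j$ we have $e^{k(f_j(s),w_j)}=s/t_j$, so Proposition \ref{visible} gives
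\[
\|f_j(s)-w_j\|^{2L}\leq C_1(\operatorname{diam}D)\,Q(w_j)\,s.
\]
Letting $j\to\infty$ and then $s\to0$, we see that $f$ has endpoint $\xi$. Since $Q(w_j)=\delta(f_j(t_j))/t_j$, Lemma \ref{semi} gives $a(f)\leq A$. Together with \eqref{upper2}, this shows that $Q(w)\to a(f)\in(0,\infty)$ as $w\to\xi$.

\smallskip
Finally, let $f$ be any complex geodesic with $f(1)=z$ and endpoint $\xi$. Then $Q(f(t))=\delta(f(t))/t$ for $t<1$, so $A_\xi(z)=a(f)$ by \eqref{radial}.
\end{proof}

The complex geodesics $\varphi\colon\D\to D$ with $\varphi(0)=z$ and endpoint $\xi$ are the maps $f\circ\mathscr C$, with $f$ as in Theorem \ref{limit}. Since $\mathscr C'(1)=-1/2$, \eqref{JWC} shows that $\varphi'_N(1)$ exists and equals $a(f)/2=A_\xi(z)/2$. Thus $\Omega_\xi$ is well defined and negative, and
\begin{equation}\label{omega}
\Omega_\xi(z)=-\frac{2}{A_\xi(z)}.
\end{equation}
This proves Theorem \ref{main2}. It also gives the continuity of $\Omega_\xi$ and part (2) of Theorem \ref{main}, as follows.

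\begin{corollary}\label{horo}
For $z,p\in D$ we have $h_{\xi,p}(z)=\log|\Omega_\xi(p)|-\log|\Omega_\xi(z)|$. The function $\log|\Omega_\xi|$ is $1$-Lipschitz with respect to $k$, and the limit in Theorem \ref{limit} is locally uniform in $z$. If $f\colon\H\to D$ is a complex geodesic with endpoint $\xi$, then
\begin{equation}\label{ongeo}
\Omega_\xi(f(\zeta))=-\frac{2}{a(f)}\Re\frac1\zeta,\qquad\zeta\in\H.
\end{equation}
\end{corollary}

\begin{proof}
For the first claim, subtract the limits of Theorem \ref{main2} at $z$ and at $p$. The functions $z\mapsto k(z,w)+\log\delta(w)$ are $1$-Lipschitz. Hence so is their limit, and the convergence is locally uniform. Finally, by \eqref{radial} and \eqref{kH},
\[
A_\xi(f(\zeta))=\lim_{t\to0^+}\delta(f(t))\,e^{k_\H(\zeta,t)}=a(f)\,\frac{|\zeta|^2}{\Re\zeta}.\qedhere
\]
\end{proof}

\section{$\Omega_\xi$ is a limit of Green functions}

By \eqref{green}, $G_z(w)=-2e^{-k(z,w)}(1+o(1))$ as $k(z,w)\to\infty$. Hence \eqref{omega} and Corollary \ref{horo} give
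\begin{equation}\label{ratio}
\lim_{w\to\xi}\frac{G_z(w)}{\delta(w)}=\Omega_\xi(z),\qquad\text{locally uniformly in } z\in D.
\end{equation}
Taking $w=\xi+tn_\xi$ with $t\to0^-$ proves part (3) of Theorem \ref{main}.

\subsection{The Monge--Amp\`ere equation}

\begin{proposition}
The function $\Omega_\xi$ solves \eqref{MA}.
\end{proposition}

\begin{proof}
Let $V\subset\subset D$ be open. For $w$ near $\xi$, the functions $G_w/\delta(w)$ are continuous plurisubharmonic solutions of $(dd^cu)^n=0$ on $V$. By \eqref{ratio} and the symmetry of $G$, they converge to $\Omega_\xi$ uniformly on $V$. The Monge--Amp\`ere operator is continuous under uniform convergence \cite{BT}, so $\Omega_\xi$ is plurisubharmonic and $(dd^c\Omega_\xi)^n=0$.

Letting $w\to\xi$ in Proposition \ref{visible} gives
\[
|\Omega_\xi(z)|\leq\frac{2C_1\,\delta(z)}{\|z-\xi\|^{2L}}.
\]
So $\Omega_\xi$ tends to $0$ at every point of $\partial D\setminus\{\xi\}$.

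It remains to examine the pole. Fix $\alpha\geq1$, and suppose that $t:=\|z-\xi\|\leq\tau$ and $\delta(z)\geq t/\alpha$. The segment from $z$ to $\xi-tn_\xi$ has Euclidean length at most $2t$, and $\delta\geq t/\alpha$ on it because $\delta$ is concave. By \eqref{kappa}, $k(z,\xi-tn_\xi)\leq4\alpha$, so \eqref{upper} gives $A_\xi(z)\leq2e^{4\alpha}t$. In the other direction, with $f$ as in Theorem \ref{limit},
\[
A_\xi(z)=a(f)\geq\Re P_\xi(f(1))\geq\delta(z)\geq t/\alpha.
\]
Thus $e^{-4\alpha}\leq|\Omega_\xi(z)|\,\|z-\xi\|\leq2\alpha$.
\end{proof}

\subsection{The pluriharmonic measure}
Let $u\colon D\to[-\infty,0)$ be a continuous plurisubharmonic exhaustion with $\int_D(dd^cu)^n<\infty$. Demailly \cite[Section 3]{Dem} attaches to $u$ a measure $\mu_u$ on $\partial D$. It equals $(dd^cu)^{n-1}\wedge d^cu|_{\partial D}$ when $u$ is a $C^2$ defining function near $\partial D$. By definition, $\mu_z=(2\pi)^{-n}\mu_{G_z}$. As in \cite{ABF}, we use the following comparison theorem.

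\begin{theorem}[{Demailly \cite[Th\'eor\`eme 3.8]{Dem}}]
Let $u,v$ be two such exhaustions. Suppose that $\ell(\xi)=\lim_{w\to\xi}v(w)/u(w)$ exists for all $\xi\in\partial D$, and that $\ell$ is a positive continuous function. Then $d\mu_v=\ell^n\,d\mu_u$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Take $v=G_z$ and $u=r$. The function $r$ has finite mass on $D$ because it is convex on all of $\C^n$. Moreover $d\mu_r=\omega_{\partial D}$, because $\|dr\|=1$ on $\partial D$. By \eqref{ratio}, $\ell(\xi)=|\Omega_\xi(z)|$. Since $\ell$ is the unrestricted limit of $G_z/r$ at every boundary point, it is automatically continuous. Hence $d\mu_{G_z}(\xi)=|\Omega_\xi(z)|^n\omega_{\partial D}(\xi)$.
\end{proof}

\section{$\Omega_\xi$ satisfies a Phragm\'en--Lindel\"of theorem}

We first recall the definitions used in \cite{ABF}.

\begin{definition}[$K'$-convergence and the family $\mathscr F_\xi$]\label{family}
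A sequence $z_j\to\xi$ in $D$ \emph{$K'$-converges} to $\xi$ if
\begin{itemize}
\item[(i)] $h_{\xi,p}(z_j)+k(z_j,p)$ is bounded above for one, and hence every, $p\in D$;
\item[(ii)] given a complex geodesic $f\colon\H\to D$ with endpoint $\xi$, there are $\zeta_j\to0$ in $\H$ with $k(z_j,f(\zeta_j))\to0$.
\end{itemize}
Let $\Gamma_\xi$ be the set of $C^1$ curves $\gamma\colon[0,1)\to D$ such that $\gamma(t_j)$ $K'$-converges to $\xi$ whenever $t_j\to1$, and such that $\gamma'_N(1):=\lim_{t\to1^-}\langle\gamma'(t),n_\xi\rangle$ exists in $(0,\infty)$. The family $\mathscr F_\xi$ consists of the plurisubharmonic functions $u<0$ on $D$ with
\[
\limsup_{t\to1^-}\,(1-t)\,u(\gamma(t))\leq-\frac{2}{\gamma_N'(1)}\qquad\text{for all }\gamma\in\Gamma_\xi.
\]
\end{definition}

\begin{remark}
It is shown in \cite{AF} that the choice of geodesic in (ii) does not matter. We do not need this fact. The proof below is valid whether (ii) is required for one geodesic or for all of them.
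\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We first show that $\Omega_\xi\in\mathscr F_\xi$. Let $\gamma\in\Gamma_\xi$, $t_j\to1$ and $z_j=\gamma(t_j)$. Integrating $\langle\gamma',n_\xi\rangle$ gives $P_\xi(z_j)/(1-t_j)\to\gamma'_N(1)$. Take $f$ and $\zeta_j$ as in (ii), and let $p=f(1)$. By Corollary \ref{horo},
\begin{equation}\label{Kregion}
h_{\xi,p}(f(\zeta))+k(f(\zeta),p)=\log\frac{|\zeta|^2}{\Re\zeta}+k_\H(\zeta,1)\geq2\log\frac{|\zeta|}{\Re\zeta}.
\end{equation}
By (i) and (ii) the left side is bounded above along $(\zeta_j)$, so $\zeta_j\to0$ non-tangentially. Moreover
\[
k_\H\big(P_\xi(z_j),P_\xi(f(\zeta_j))\big)\leq k(z_j,f(\zeta_j))\to0,
\]
so $P_\xi(f(\zeta_j))/P_\xi(z_j)\to1$ by \eqref{kH}. It now follows from \eqref{JWC} that $a(f)\zeta_j/(1-t_j)\to\gamma'_N(1)$. Since $\log|\Omega_\xi|$ is $1$-Lipschitz, \eqref{ongeo} gives
\[
(1-t_j)\,\Omega_\xi(z_j)=-(1+o(1))\,2\Re\frac{1-t_j}{a(f)\zeta_j}\longrightarrow-\frac{2}{\gamma_N'(1)}.
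\]
Hence $\Omega_\xi\in\mathscr F_\xi$.

Now let $u\in\mathscr F_\xi$ and $z\in D$. Take a complex geodesic $f$ with $f(1)=z$ and endpoint $\xi$, and let $a=a(f)$. We claim that $\gamma(t)=f(1-t)$ belongs to $\Gamma_\xi$. By \eqref{JWC}, $\gamma'_N(1)=a$. Condition (i) holds because the left side of \eqref{Kregion} vanishes for $\zeta\in(0,1]$. If $\tilde f$ is any complex geodesic with endpoint $\xi$, then $a(\tilde f)<\infty$ by Theorem \ref{limit}. Theorem \ref{normal}, applied to both maps, gives
\[
k\big(f(s),\tilde f(as/a(\tilde f))\big)\to0\quad\text{as } s\to0^+,
\]
which is (ii). This proves the claim, and therefore
\begin{equation}\label{pole}
\limsup_{s\to0^+}s\,u(f(s))\leq-2/a.
\end{equation}

Fix $0<c<2/a$, and consider the subharmonic function
\[
v(\zeta)=u(f(1/\zeta))+c\Re\zeta,\qquad\zeta\in\H.
\]
Since $v\leq c\Re\zeta$, it grows at most linearly, and its upper limit is at most $0$ at each point of the imaginary axis. By \eqref{pole} it is bounded above on the positive real axis. The classical Phragm\'en--Lindel\"of principle \cite[Section 2.3]{Ran}, applied in each of the two quadrants of $\H$, shows that $v$ is bounded above. Applied once more in $\H$, it gives $v\leq0$. At $\zeta=1$ this reads $u(z)\leq-c$. Letting $c\to2/a$, we conclude that $u(z)\leq-2/a=\Omega_\xi(z)$.
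\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
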